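\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newcommand{\dd}{{\rm d}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\HH}{\mathscr{H}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Int}{Int}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Reversible extensions of conic Finslerian relativistic theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A Lorentz-Finsler Lagrangian which is given on the future causal cone, and is regular at its boundary, is known to extend to the slit tangent bundle. Whether the extension can be made reversible was left open. We prove that it can, with no loss of differentiability. Outside an arbitrarily small neighborhood of the causal cones it can even be made equal to any Lorentzian metric with narrower cones. In three or more spacetime dimensions we determine the pairs of future and past Lagrangians that have a common extension and, for an arbitrary Lorentzian metric, the convex cones outside of which that metric can be prescribed. The reversible extension can also be chosen so as to preserve a proper group of isometries, or the Berwald property.
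\end{abstract}

\section{Introduction}

In this work we show that every sufficiently regular Lorentz-Finsler Lagrangian on a future causal cone is the restriction of a \emph{reversible} Lagrangian on the slit tangent bundle, and that away from the cones the latter can be taken to be an ordinary Lorentzian metric (Theorem \ref{rev}). The problem comes from the coexistence of two definitions of Finsler spacetime. In Asanov's the Lagrangian lives on a cone \cite{asanov}, while in Beem's it is defined on all non-zero vectors \cite{beem}. Minguzzi \cite{min16} connected them by proving that a conic Lagrangian which is regular at the light cone has some extension of Beem's type. The past cone is a by-product of his construction, and he points out that he could not obtain reversibility. To our knowledge this is still the best extension theorem available, and it is the one quoted in the recent literature \cite{sanchez,min26}.

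Our proofs use convexity, Legendre duality and an explicit gluing formula. They do not depend on the theorem of \cite{min16}.

Let $M$ be a connected, paracompact, Hausdorff smooth manifold of dimension $n+1\ge 2$, and let $2\le k\le\infty$. Closures, neighborhoods and supports are taken in $TM\backslash 0$. A set is \emph{conic} if it is invariant under positive dilations. The symbols $\dd$ and $\Hess$ denote differentiation along the fibers. A \emph{Lagrangian} is a function $\LL$ on a conic set which is positive homogeneous of degree two and $C^k$ jointly in $(x,v)$. On a closed set this is meant in Whitney's sense, so that the function has a $C^k$ extension \cite{whitney}. We write $g_v=\Hess \LL(v)$, so that $\dd\LL_v=g_v(v,\cdot)$.

Let $I\subset TM\backslash0$ be an open set whose fibers are non-empty sharp convex cones, and let $J=\bar I$ and $E=J\backslash I$. A \emph{conic Lagrangian} is a Lagrangian on $J$ such that $\LL<0$ on $I$, $\LL=0$ on $E$, and $g_v$ has signature $(-,+,\dots,+)$ for every $v\in J$. These are the hypotheses of \cite[Theorem 1]{min16} and, up to a sign, the definition adopted in \cite{js}. As $\dd\LL\neq0$, the set $E$ is a $C^k$ hypersurface transverse to the fibers, and near $E$ we have $J=\{\LL\le0\}$ for any $C^k$ extension of $\LL$.

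A \emph{Beem Lagrangian} is a Lagrangian on $TM\backslash0$ whose Hessian is everywhere Lorentzian. It is \emph{reversible} if $\LL(-v)=\LL(v)$. By a Lorentzian metric $q$ we mean a smooth time oriented one. We denote its future and past causal cones by $J_q^\pm$ and its Lagrangian by $Q(v)=\frac12q(v,v)$.

\begin{theorem}\label{rev}
Every $C^k$ conic Lagrangian on $J$ extends to a reversible $C^k$ Beem Lagrangian which is positive outside $J\cup(-J)$. Moreover, given any Lorentzian metric $q$ with $J_q^+\subset I$ and any open conic neighborhood $U$ of $J$, the extension can be chosen equal to $Q$ outside $U\cup(-U)$.
\end{theorem}

More generally, the past Lagrangian can be assigned independently of the future one, subject to a single condition on the cones.

\begin{theorem}\label{two}
Let $\LL^+$ and $\LL^-$ be $C^k$ conic Lagrangians with disjoint domains $J^+$ and $J^-$. If
\begin{equation}\label{opp}
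I_x^+\cap(-I_x^-)\ne\emptyset\qquad\text{for every }x\in M,
\end{equation}
then there are Lorentzian metrics $q$ with $J_q^\pm\subset I^\pm$. For any such $q$ and any open conic neighborhood $U$ of $J^+\cup J^-$, there is a $C^k$ Beem Lagrangian $\LL$ which equals $\LL^\pm$ on $J^\pm$, is positive elsewhere, and satisfies $\supp(\LL-Q)\subset U$. Conversely, if $n\ge2$ and $\LL^+,\LL^-$ are restrictions of the same Beem Lagrangian, then \eqref{opp} holds.
\end{theorem}

When the cones of $q$ are not the narrower ones, the region where $\LL\ne Q$ cannot always be confined near the causal cones. It is controlled by the $q$-dual cone
\[
J_x^*=\{w\in T_xM\backslash0:\ q(w,u)\le0\ \text{ for every } u\in J_x\}.
\]

\begin{theorem}\label{loc}
Let $n\ge2$, let $\LL^\pm$ be $C^k$ conic Lagrangians on $J^\pm$, and let $q$ be any Lorentzian metric. Let $U^+,U^-\subset TM\backslash0$ be disjoint open sets whose fibers are convex cones, with $J^\pm\cup J_q^\pm\subset U^\pm$. There is a $C^k$ Beem Lagrangian $\LL$ which extends $\LL^\pm$ and satisfies $\supp(\LL-Q)\subset U^+\cup U^-$ if and only if
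\[
(J^\pm)^*\subset U^\pm .
\]
In this case $\LL$ can be chosen positive outside $J^+\cup J^-$. It can also be chosen reversible if $\LL^-(v)=\LL^+(-v)$ and $U^-=-U^+$.
\end{theorem}

\begin{remark}
Let $q$ be the Minkowski metric with unit speed of light. Let $J^\pm$ be the round cones of speed $c$, and let $U^\pm$ be the open round cones of speed $u>\max(c,1)$. The dual cones have speed $1/c$. So, whatever the Lagrangians on $J^\pm$, the extension exists precisely when $u>\max(c,1/c)$.
\end{remark}

An \emph{isometry} of a conic Lagrangian is a diffeomorphism of $M$ whose differential preserves $J$ and $\LL$. A smooth Lagrangian is \emph{Berwald} if it is preserved, together with its domain, by the parallel transport of a torsion-free linear connection on $M$.

\begin{theorem}\label{sym}
A conic Lagrangian $\LL$ has a reversible extension of Beem's type, positive outside $J\cup(-J)$, with any one of the following properties.
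\begin{itemize}
\item[(a)] It is invariant under a given Lie group which acts smoothly and properly on $M$ by isometries of $\LL$.
\item[(b)] If $k=\infty$ and $\LL\vert_{J_x}$ is quadratic for no $x$, it is invariant under all the isometries of $\LL$.
\item[(c)] If $k=\infty$ and $\LL$ is Berwald, it is Berwald for the same connection.
\end{itemize}
\end{theorem}

We close the section with a comparison to earlier work. Javaloyes and S\'anchez \cite{js} showed that every smooth strongly convex cone structure comes from some Finsler Lagrangian, which can be defined on the slit tangent bundle, see \cite[Theorem 2.18]{sanchez}. There the cone is prescribed but the Lagrangian on it is not. The properties of the Legendre map that we need are due to Minguzzi \cite{min15}, and the necessity statements in Theorems \ref{two} and \ref{loc} are short consequences of them.

The idea of correcting the signature by composing with a concave function is taken from \cite{min16}, where it is applied to $\sqrt{\LL}$ on an affine slice. We apply it to the quotient $\LL/Q$, and we use the infinite slope of the square root at the light cone to reach $Q$ within an arbitrarily thin layer. Nothing then remains to be constructed between the two cones, which is where reversibility was lost in \cite{min16}. Finally, Lemma \ref{obs} follows the averaging constructions familiar from positive definite Finsler geometry, e.g.\ \cite{mt}.

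\section{Replacing the light cone}

Let us collect some facts on a single tangent space $V=T_xM$. Suppose that $\LL=\pm F^2/2$ near $v$, with $F>0$. Then
\begin{equation}\label{gF}
g_v=\pm\,(F\Hess F+\dd F\otimes\dd F).
\end{equation}
By homogeneity $\dd F(v)=F$ and $\Hess F(v,\cdot)=0$. Thus $\Hess F$ descends to $V/\mathbb Rv\simeq\ker\dd F$, and $v$ is $g_v$-orthogonal to $\ker\dd F$. Where $\LL>0$ we obtain the usual criterion (cf.\ \cite[Sect.\ 2]{min16}): $g_v$ is Lorentzian if and only if $\Hess F$ has one negative and $n-1$ positive eigenvalues on $V/\mathbb Rv$.

If $\LL$ is conic and $v\in E_x$, then $v$ is $g_v$-null. Hence $g_v$ is positive semidefinite on $\ker\dd\LL_v$, with kernel $\mathbb Rv$. This hyperplane supports $J_x$, so it does not meet $I_x$.

The next lemma is contained in \cite{min15} under stronger differentiability assumptions. We recall the proof so as to cover $k=2$.

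\begin{lemma}\label{leg}
For a conic Lagrangian, the Legendre map $v\mapsto\dd\LL_v$ sends $J_x$ onto the polar cone $J_x^\circ=\{\xi\in V^*\backslash0:\xi\le0\text{ on }J_x\}$. For a Beem Lagrangian with $n\ge2$, it is a $C^{k-1}$ diffeomorphism of $TM\backslash0$ onto $T^*M\backslash0$.
\end{lemma}

\begin{proof}
Let $w\in J_x$. If $v\in E_x$, then $\LL(v+tw)\le0=\LL(v)$ for $t>0$, so $\dd\LL_v(w)\le0$. On $I_x$ write $\LL=-F^2/2$. By \eqref{gF} $F$ is concave, so for $v\in I_x$ we have $\dd F_v(w)\ge F(w)\ge0$, and again $\dd\LL_v(w)\le0$.

Conversely, let $\xi\in J_x^\circ$. If $\xi$ vanishes at some $v\in J_x$, then $v\in E_x$ and $\ker\xi$ is the tangent hyperplane at $v$. So $\xi$ is a positive multiple of $\dd\LL_v$. Otherwise $J_x\cap\{\xi=-1\}$ is compact, and $\LL$ attains a negative minimum on it at a point $v$, where $\dd\LL_v=-2\LL(v)\xi$. By homogeneity $\xi$ is in the image in both cases.

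For a Beem Lagrangian the Legendre map is a local diffeomorphism, homogeneous of degree one. On each fiber it induces a covering between the spheres of rays, which is bijective for $n\ge2$.
\end{proof}

The gluing will be done with the following profile.

\begin{lemma}\label{prof}
There are a constant $c_0>0$ and positive functions $\psi_\epsilon(t)$, smooth in $(\epsilon,t)\in(0,\frac12)\times(0,\infty)$, such that $\psi_\epsilon(t)=\sqrt t$ for $t\le\epsilon^4$, $\psi_\epsilon(t)=1$ for $t\ge c_0\epsilon^{4/3}$, and
\begin{equation}\label{ode}
\psi_\epsilon'\ge0,\qquad 4t\,\psi_\epsilon''+\psi_\epsilon'\le0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\sigma$ be a smooth concave function on $(0,\infty)$ with $\sigma(s)=s^{2/3}$ for $s\le1$ and $\sigma'\ge b>0$. Then $\sigma(s)\ge bs$. Let $\Theta$ be smooth, concave and non-decreasing, with $\Theta(s)=s$ for $s\le\frac12$ and $\Theta(s)=1$ for $s\ge2$. Set
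\[
\phi_\epsilon(s)=\Theta\big(\epsilon^2\sigma(s/\epsilon^3)\big),\qquad\psi_\epsilon(t)=\phi_\epsilon(t^{3/4}).
\]
The function $\phi_\epsilon$ is concave and non-decreasing. It equals $s^{2/3}$ for $s\le\epsilon^3$ and $1$ for $s\ge2\epsilon/b$. Finally, $4t\psi_\epsilon''+\psi_\epsilon'=\frac94\sqrt t\,\phi_\epsilon''(t^{3/4})\le0$.
\end{proof}

All four theorems rest on the next result.

\begin{proposition}\label{glue}
Let $\LL$ be a conic Lagrangian on $J$. Let $\LL_0$ be a positive Lagrangian with Lorentzian Hessian $g^0$, defined on an open conic neighborhood $N$ of $E$. Suppose that
\begin{itemize}
\item[$\star$:] for every $v\in E$, $g^0_v$ is positive definite on $\ker\dd\LL_v$.
\end{itemize}
Then there is a $C^k$ Lagrangian $\tilde\LL$ on $J\cup N$, with Lorentzian Hessian, which equals $\LL$ on $J$ and is positive on $N\backslash J$. On $N\backslash J$ it equals $\LL_0$ outside a closed subset of $TM\backslash0$ contained in $N$.
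\end{proposition}

\begin{proof}
Fix a Riemannian metric $h$. By working on its unit sphere bundle, extend $\LL$ to a $C^k$ homogeneous function on $TM\backslash0$, with no condition on the signature. On $N$ define
\[
F_0=\sqrt{2\LL_0},\qquad\rho=\LL/\LL_0,
\]
\[
A=\Hess F_0,\qquad B=\dd F_0\otimes\dd\rho+\dd\rho\otimes\dd F_0+F_0\Hess\rho .
\]
Since $\rho$ is homogeneous of degree zero, $\dd\rho(v)=0$ and $\Hess\rho(v,\cdot)=-\dd\rho$. So $v$ is in the kernel of both $A$ and $B$. We claim that on a conic neighborhood of $E$:
\begin{itemize}
\item[(i)] $\dd\rho\ne0$, and $\rho>0$ outside $J$;
\item[(ii)] $A$ and $B$ are positive definite on $\ker\dd\rho/\mathbb Rv$;
\item[(iii)] there is a vector $X$ with $A(X,X)<0$ and $4\rho B(X,X)<F_0\,\dd\rho(X)^2$.
\end{itemize}

At $v\in E$ we have $\dd\rho=\dd\LL/\LL_0\neq0$, and (i) follows. Conditions (ii) and (iii) are open and dilation invariant, so it suffices to check them at $v\in E$. By differentiating $\LL=\rho\LL_0$ twice we find that $g_v=\LL_0\Hess\rho$ on $\ker\dd\rho=\ker\dd\LL_v$. On this hyperplane, therefore, $B=(F_0/\LL_0)g_v$, which is positive definite modulo $v$. Each non-zero class in $\ker\dd\rho/\mathbb Rv$ has a representative $Y\in\ker\dd F_0$, and $F_0A(Y,Y)=g^0_v(Y,Y)>0$ by \eqref{gF} and $\star$. This proves (ii). As $g^0_v$ is Lorentzian, there is $X$ with $A(X,X)<0$. By (ii) $\dd\rho(X)\ne0$, and since $\rho(v)=0$ we get (iii).

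Let $\theta(v)$ be the $h$-angle between $v\in T_xM\backslash0$ and $E_x$. This is a continuous function. The spaces of rays of the fibers are compact. So, by a partition of unity, there is a smooth function $r>0$ on $M$ such that the closed \emph{collar} $N_r=\{\theta\le r\}$ lies in the interior of the subset of $N$ where (i)--(iii) hold. The set $\{v\notin J: r/2\le\theta\le r\}$ is closed and $\rho>0$ on it. For the same reason, there is a smooth function $\epsilon\colon M\to(0,\frac12)$ such that $c_0\epsilon^{4/3}<\rho$ on this set. Define
\begin{equation}\label{form}
\tilde\LL=\begin{cases}\LL&\text{on }J,\\ \LL_0\,\psi_\epsilon(\rho)^2&\text{on }N_r\backslash J,\\ \LL_0&\text{on }N\backslash(J\cup N_r).\end{cases}
\end{equation}
The middle expression equals $\LL$ where $\rho\le\epsilon^4$, and it equals $\LL_0$ where $\theta\ge r/2$. Hence $\tilde\LL$ is $C^k$.

It remains to check the signature on $N_r\backslash J$. There $\tilde\LL=F^2/2$ with $F=F_0\psi(\rho)$ and $\psi=\psi_{\epsilon(x)}$. Since $\epsilon$ is constant on the fibers,
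\[
\Hess F=\psi A+\psi'B+F_0\psi''\,\dd\rho\otimes\dd\rho .
\]
By (ii) this form is positive definite on the hyperplane $\ker\dd\rho/\mathbb Rv$ of $V/\mathbb Rv$. By \eqref{ode}, for every $Y\in V$,
\begin{equation}\label{key}
\Hess F(Y,Y)\le\psi A(Y,Y)+\psi'\Big[B(Y,Y)-\frac{F_0\,\dd\rho(Y)^2}{4\rho}\Big].
\end{equation}
The right-hand side is negative for the vector $X$ of (iii). Thus $\Hess F$ has one negative and $n-1$ positive eigenvalues on $V/\mathbb Rv$, and the Hessian of $\tilde\LL$ is Lorentzian.
\end{proof}

\begin{remark}\label{thin}
The function $r$ can be decreased at will before $\epsilon$ is chosen. So the collar can be placed inside any given conic neighborhood of $E$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{two}]
Assume \eqref{opp}. The open set $I^+\cap(-I^-)$ has non-empty convex fibers, so it has a smooth section $T$. Given a Riemannian metric $h$ and a smooth function $a>0$ on $M$, let
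\begin{equation}\label{q}
q=h-(1+a)\,\frac{h(T,\cdot)\otimes h(T,\cdot)}{h(T,T)},
\end{equation}
time oriented by $T$. Its cones shrink to the rays of $\pm T$ as $a\to0$. Hence $J_q^\pm\subset I^\pm$ for a suitable $a$.

Now let $q$ be any metric with this property, so that $Q>0$ outside $I^+\cup I^-$. For $v\in E^+$ the hyperplane $\ker\dd\LL_v^+$ misses $I^+$. Hence it misses $J_q^+$ and, being a linear subspace, also $J_q^-$. Thus $q$ is positive definite on it, which is condition $\star$ for $\LL_0=Q$. The same holds on $E^-$.

Choose disjoint open conic neighborhoods $W^\pm\subset U$ of $J^\pm$. Apply Proposition \ref{glue} to $\LL^\pm$ and $Q$ on $N^\pm=W^\pm\cap\{Q>0\}$, and extend the resulting functions by $Q$ outside $W^+\cup W^-$. This is the required Lagrangian.

For the converse, let $n\ge2$ and suppose that $I_x^+$ and $-I_x^-$ are disjoint. Then some non-zero covector is non-positive on the former and non-negative on the latter, so it belongs to both $(J_x^+)^\circ$ and $(J_x^-)^\circ$. By Lemma \ref{leg} it is the Legendre image of a vector of $J_x^+$ and of a vector of $J_x^-$. This contradicts the injectivity of the Legendre map of a common extension.
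\end{proof}

\begin{proof}[Proof of Theorem \ref{rev}]
Let $J^+=J$, $J^-=-J$, $\LL^+=\LL$ and $\LL^-(v)=\LL(-v)$. The two domains are disjoint because the cones are sharp, and \eqref{opp} is trivially true. In the previous proof choose $W^+\subset U$ disjoint from $W^-=-W^+$. Perform the gluing on $W^+$ and reflect the result to $W^-$. Since $Q$ is reversible, so is the extension.
\end{proof}

\section{Locating the non-quadratic region}

If the cones of $q$ are not narrower than the given ones, condition $\star$ can fail for $Q$. We shall first narrow the cones of $Q$, by widening those of its Legendre transform, and then apply Proposition \ref{glue} a second time. For this we need an auxiliary Lagrangian.

\begin{lemma}\label{mid}
Let $D\subset U\subset TM\backslash0$ be conic sets, $D$ closed with non-empty fibers and $U$ open with convex fibers. There is a smooth conic Lagrangian $\HH$ whose domain $K$ satisfies $D\subset\Int K$ and $K\subset U$.
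\end{lemma}

\begin{proof}
Each $U_x$ lies in an open half-space. So a partition of unity gives a smooth one-form $\tau$ which is positive on $D$. Let $\Pi=\{\tau=1\}$. The convex hull of $D\cap\Pi_x$ is a compact subset of $U\cap\Pi_x$. Mollify the distance from this hull, add a small positive definite quadratic function, and subtract a small constant. This gives a smooth function $\varphi$ on $\Pi_x$ which has positive definite Hessian, is negative on $D\cap\Pi_x$, and has $\{\varphi\le0\}$ compact and contained in $U$.

In a local trivialization the same function works on the nearby fibers, and the three properties are preserved by convex combinations. We thus obtain such a function $\varphi$ on the whole of $\Pi$. Let
\[
\HH(p)=\tau(p)^2\varphi\big(p/\tau(p)\big),\qquad K=\{\tau>0,\ \HH\le0\}.
\]
The Hessian of $\HH$ is positive definite on $\ker\tau$. For $p\in K$ we have $\Hess\HH(p,p)=2\HH\le0$ and $\Hess\HH(p,\cdot)=\dd\HH\ne0$. So the Hessian also takes negative values, and it is Lorentzian.
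\end{proof}

\begin{proof}[Proof of Theorem \ref{loc}]
Let $\nabla$ denote the $q$-gradient along the fibers. By Lemma \ref{leg}, the gradient of a conic Lagrangian maps its domain onto the $q$-dual cone.

\emph{Necessity.} Let $w\in(J^+)^*$, so that $w=\nabla\LL(v)$ for some $v\in J^+$. If $w\notin U^+\cup U^-$, then $\LL=Q$ near $w$, so $\nabla\LL(w)=w$. By injectivity $w=v\in U^+$, a contradiction. Thus the connected set $(J_x^+)^*$ lies in $U^+$ or in $U^-$. The convex sets $J_x^+$ and $J^-_{q,x}$ are disjoint. A covector which separates them can be taken non-positive on both $J_x^+$ and $J^+_{q,x}$. Hence $(J_x^+)^*$ meets $(J^+_{q,x})^*=J^+_{q,x}\subset U^+$, and so it lies in $U^+$. The argument for $J^-$ is the same.

\emph{Sufficiency.} Apply Lemma \ref{mid} to the closed sets $J^\pm\cup(J^\pm)^*\cup J_q^\pm\subset U^\pm$. We get smooth conic Lagrangians $\HH^\pm$ on cones $K^\pm\subset U^\pm$ which contain those sets in their interiors. The proof of Theorem \ref{two} extends $\HH^\pm$ to a smooth Beem Lagrangian $\HH$, which is positive outside $K^+\cup K^-$ and differs from $Q$ only on these cones and on collars contained in $U^\pm$.

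On the collar of $\partial K^+$ we use the notation of Proposition \ref{glue}, now with $F_0=\sqrt{2Q}$ and $\rho=\HH^+/Q$. We choose this collar so thin that the following holds.
\begin{quote}
If $p\notin K^+$ is in the collar, $\lambda\ge0$, and $v=p+\lambda F_0^2\,\nabla\rho(p)$ belongs to $E^+$, then $\xi=\nabla\LL^+(v)$ satisfies, at the point $p$,
\begin{equation}\label{extra}
A(\xi,\xi)+\lambda\Big[B(\xi,\xi)-\frac{F_0\,\dd\rho(\xi)^2}{4\rho}\Big]<0 .
\end{equation}
\end{quote}
By Remark \ref{thin} and homogeneity, it is enough to check this for $p$ near any given $p_0\in\partial K^+$. Since $p_0$ is not in the closed set $J^+$, the admissible $\lambda$ have a positive lower bound near $p_0$. The vector $\xi$ lies in the closed set $(J^+)^*\subset\Int K^+$, which misses the supporting hyperplane $\ker\dd\rho_{p_0}$. So, after normalizing $\xi$ to unit $h$-length, $F_0\,\dd\rho(\xi)^2$ has a positive lower bound near $p_0$, while $A(\xi,\xi)$ and $B(\xi,\xi)$ are bounded. As $\rho(p)\to0^+$ for $p\to p_0$, inequality \eqref{extra} follows. We choose the collar of $\partial K^-$ in the same way.

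By Lemma \ref{leg}, $\nabla\HH$ is a diffeomorphism of $TM\backslash0$. Let
\[
\LL_0=\HH\circ(\nabla\HH)^{-1}
\]
be the Legendre transform of $\HH$. If $v=\nabla\HH(p)$ and $\Hess\HH(p)=q(S\,\cdot,\cdot)$, then the Hessian of $\LL_0$ at $v$ is $g^0_v=q(S^{-1}\cdot,\cdot)$. That is,
\begin{equation}\label{dual}
g^0_v(SX,SY)=\Hess\HH(p)(X,Y).
\end{equation}
Thus $\LL_0$ is a smooth Beem Lagrangian. Outside $\supp(\HH-Q)$ the map $\nabla\HH$ is the identity and $\LL_0=Q$. From $(J^\pm)^*\subset\Int K^\pm$ we get, by duality,
\[
\nabla\HH(K^\pm)=(K^\pm)^*\subset I^\pm .
\]
Therefore $\LL_0>0$ outside $I^+\cup I^-$. Moreover, $\nabla\HH$ fixes the complement of $U^+\cup U^-$ pointwise, so it permutes $U_x^+$ and $U_x^-$. By the last inclusion it preserves each of them.

Let us verify $\star$ for $\LL^+$ and $\LL_0$. Let $v\in E^+$, $\xi=\nabla\LL^+(v)$ and $v=\nabla\HH(p)$. Then $p\in U^+$, and $p\notin K^+$ because $v\notin I^+$. The point $p$ must lie in the collar, for otherwise $p=v\in J^+\subset K^+$. Near $p$ we therefore have $\HH=F^2/2$ with $F=F_0\psi(\rho)$, and
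\[
v=F\,\nabla F=\psi^2\big(p+\lambda F_0^2\,\nabla\rho\big),\qquad\lambda=\psi'/\psi\ge0 .
\]
By \eqref{key} and \eqref{extra}, $\Hess F(\xi,\xi)<0$ at $p$. Furthermore,
\[
F\,\dd F_p(\xi)=q(v,\xi)=2\LL^+(v)=0 .
\]
Equations \eqref{gF} and \eqref{dual} now give $g^0_v(S\xi,S\xi)<0$. The hyperplane $\ker\dd\LL^+_v=\ker q(\xi,\cdot)$ is the $g^0_v$-orthogonal complement of the timelike vector $S\xi$. So $g^0_v$ is positive definite on it, which is $\star$. The same argument applies to $\LL^-$.

Apply Proposition \ref{glue} to $\LL^\pm$ and $\LL_0$ on $U^\pm\cap\{\LL_0>0\}$, and extend by $\LL_0$ outside $U^+\cup U^-$. The result is a $C^k$ Beem Lagrangian with the required properties. In the reversible case all the choices on $U^-$ can be obtained from those on $U^+$ by reflection.
\end{proof}

\section{Preserving the symmetries}

The isometries of a Lorentzian metric need not preserve any Riemannian metric. The next lemma shows that the situation is different wherever a conic Lagrangian fails to be quadratic.

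\begin{lemma}\label{obs}
Every smooth conic Lagrangian determines a smooth vector field $T$, with $T_x=0$ if $\LL\vert_{J_x}$ is quadratic and $T_x\in I_x$ otherwise. The vector $T_x$ depends only on $\LL\vert_{J_x}$, equivariantly with respect to linear isomorphisms.
\end{lemma}

\begin{proof}
Let $C_{\alpha\beta\gamma}=\partial g_{\alpha\beta}/\partial v^\gamma$, and let
\[
s=-\LL\,C_{\alpha\beta\gamma}C^{\alpha\beta\gamma},
\]
where indices are raised with $g_v$. The function $s$ is smooth on $J$ and homogeneous of degree zero. The contraction of $C$ with $v$ vanishes, and for $v\in I$ the $g_v$-orthogonal complement of $v$ is positive definite. So $s\ge0$ on $I$, with equality only where $C=0$.

Set $w=(-\LL)^{-(n+2)/2}e^{-1/s}$ where $s>0$, and $w=0$ on the rest of $TM\backslash0$. Locally $s$ is bounded by a multiple of $|\LL|$. Thus on $\{s>0\}$ each derivative of $w$ is locally $O(s^{-m}e^{-1/s})$ for some $m$, and it tends to zero at the boundary of this set. Hence $w$ is smooth. Define
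\[
T_x=\int v\,w(v)\,\sqrt{|\det g_v|}\;\big|\,i_v(\dd v^0\wedge\dots\wedge\dd v^n)\big|,
\]
where the integral is over the sphere of rays of $T_xM$. The integrand is dilation invariant and independent of the linear coordinates, so $T$ is well defined, smooth and equivariant. If $\LL\vert_{J_x}$ is quadratic, then $w=0$ on $T_xM\backslash 0$. Otherwise $C$ does not vanish identically on $I_x$. Every element of $J_x^\circ$ is then negative on $T_x$, so $T_x\in I_x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sym}]
(a) Let $G$ be the group and let $d\gamma$ be a right Haar measure. As the action is proper, there is a smooth function $\chi\ge0$ on $M$ with $\int_G\chi(\gamma x)\,d\gamma=1$, such that $\gamma\mapsto\chi(\gamma x)$ has compact support locally uniformly in $x$ (cf.\ \cite{palais}). For a tensor field on $M$, or a function on $TM\backslash0$, the average
\[
\bar\Xi_x=\int_G\chi(\gamma x)\,(\gamma^*\Xi)_x\,d\gamma
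\]
is $G$-invariant and as differentiable as $\Xi$.

The extension of Theorem \ref{rev} is determined, through \eqref{q} and \eqref{form}, by six successive choices:
\begin{itemize}
\item a homogeneous $C^k$ extension of $\LL$, a Riemannian metric $h$, and a section $T$ of $I$;
\item the positive functions $a$, $r$ and $\epsilon$.
\end{itemize}
The first three range over invariant convex sets, so they can be replaced by their averages. For each of the last three, the admissible values at $x$ form an interval with left endpoint $0$. For $r$ we include the requirement that $2r(x)$ be less than the angular distance between $J_x$ and $-J_x$, so that the two gluings do not interfere. Each interval depends only on the orbit of $x$ once the previous choices are invariant. So $a$, $r$ and $\epsilon$ can be averaged in turn, and the resulting extension is invariant.

(b) The field $T$ of Lemma \ref{obs} is everywhere timelike, so
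\begin{equation}\label{riem}
h=g_T-2\,\frac{g_T(T,\cdot)\otimes g_T(T,\cdot)}{g_T(T,T)}
\end{equation}
is a smooth Riemannian metric preserved by all the isometries of $\LL$. The isometry group of $h$ is a Lie group which acts smoothly and properly \cite{kn}, and convergence in it implies convergence of the differentials. The isometries of $\LL$ thus form a closed subgroup, and (a) applies.

(c) Fix $x\in M$. If $\LL\vert_{J_x}$ is quadratic, then by parallel transport so is $\LL$ on every fiber, and the quadratic form itself is the extension. Otherwise, the group $G_x$ of linear isometries of $\LL\vert_{J_x}$ preserves the scalar product \eqref{riem}, so it is compact. Regard $V=T_xM$ as a manifold endowed with the translation invariant Lagrangian $\LL\vert_{J_x}$. The group $V\rtimes G_x$ acts on it properly by isometries. By (a), $\LL\vert_{J_x}$ has a reversible $G_x$-invariant extension to $V\backslash0$. The holonomy group at $x$ is contained in $G_x$. Hence parallel transport carries this extension to a well defined smooth Beem Lagrangian on $TM\backslash0$, which is reversible, parallel, and equal to $\LL$ on $J$.
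\end{proof}

\section{Conclusion}

Conic Lagrangians which are regular at the light cone are exactly the restrictions to a future cone of reversible Beem Lagrangians. Therefore, in any statement that involves only the future causal cone, reversibility can be assumed without loss of generality. One can further assume that the Lagrangian is a Lorentzian metric outside a thin neighborhood of the causal cones, and that metric can be any one with narrower cones. In three or more dimensions, the only constraint that Beem's definition places on two disjoint causal cones and their Lagrangians is that the cones contain a pair of opposite timelike vectors.

One question on symmetries is not settled here. Theorem \ref{sym} does not cover non-proper isometry groups of smooth Lagrangians which are quadratic at some points of spacetime but not at all of them. We do not know whether an invariant extension always exists in that case.

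\end{document}
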